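\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\T}{\mathcal{T}}
\begin{document}
\title{A content formula extending the $q$-specialization\\
of monomial symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate on the alphabet $(a-b)/(1-q)$ a family of symmetric functions,
indexed by two partitions, which contains all monomial functions and all Schur
functions. This extends Lassalle's formulas, and his positivity theorem, from
the sign character to every irreducible character of the symmetric group.
We also give a combinatorial interpretation of the positive numerator, the exact
denominator in the monomial case, and a matrix form of the positivity.
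\end{abstract}

\section{Introduction}

The alphabet $(a-b)/(1-q)$, which for $a=1$ and $b=q^N$ is the progression
$1,q,\ldots,q^{N-1}$, carries two explicit evaluations of quite different
appearance. A Schur function $s_\la$ becomes a product over the cells of $\la$:
this is the hook-content formula (\cite{Ma}, I.3, Example 3). A monomial
function $m_\mu$ becomes a sum over the rearrangements of $\mu$, which Lassalle
\cite{La} wrote in two ways.

We show that these evaluations belong to a single formula, depending at once on
$\la$ and on $\mu$. The expansion of $m_\mu$ in power sums is a signed sum over
a symmetric group. Replacing the sign by an irreducible character $\chi^\la$
defines a function $m^\la_\mu$, equal to $m_\mu$ when $\la$ is a column and to
$s_\la$ when $\mu$ is a column. Our main theorem evaluates $m^\la_\mu$ for
\emph{all} $\la$ and $\mu$. Each term of the formula is a product, divisible by
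the content polynomial of $\la$ with a positive quotient. It comes from a
formula valid on any difference of two alphabets.

Both of Lassalle's expressions extend, and so does the rational identity
obtained by comparing them. He also asked for a combinatorial interpretation of
his positive polynomial $H_\mu(q,t)$. We give one, for every $\la$, after a
change of denominator. For $m_\mu$ we then find the smallest possible
denominator, and we show that positivity can fail for it. Finally the content
factor and the positivity of the values extend from the character $\chi^\la$ to
the whole matrix of the representation.

The earlier work closest to ours is the following. The functions $m^\la_\mu$
are specializations of the MacMahon Schur functions of Rosas and Sagan
\cite{RS}. Our main tool is a tableau formula of Goulden and Greene \cite{GG}
and Macdonald \cite{Ma2}. Quasi-symmetric functions were evaluated on
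$(1-t)/(1-q)$ by Krob, Leclerc and Thibon \cite{KLT} and by Novelli and Thibon
\cite{NT}, and our second formulation adapts the method of \cite{NT}.
Recently Bhattacharya \cite{Bh} evaluated Hall--Littlewood functions on
$1/(1-q)$, recovering a positivity result of \cite{GHQR} for forgotten
functions. Denominators are bounded in \cite{BBV}, in the setting of
$q$-chromatic polynomials. To our knowledge the content factorization of
$m^\la_\mu$ for general $\la$ and $\mu$, the exact denominator and the matrix
positivity are new.

The paper is organized as follows. Sections 2 and 3 contain the notation and the
known results we use. The main theorem is stated in Section 4 and proved in
Section 5. Section 6 is devoted to the second formulation, and Section 7 to the
resulting identity. Sections 8, 9 and 10 treat positivity, denominators and
matrix coefficients. The Appendix proves the tableau formula in the form we need.

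\section{Notations}

We follow \cite{Ma} for symmetric functions. The results of \cite{La} are
numbered as in its arXiv version. We write $(r)_q=1+q+\cdots+q^{r-1}$ and
$(n)_q!=(1)_q\cdots(n)_q$.

Throughout, $\mu$ is a partition of length $l\ge1$ and weight $n$, with
multiplicities $m_i(\mu)$, and $M_\mu=\prod_i m_i(\mu)!$. As in \cite{La},
$C_\mu$ is the set of the distinct rearrangements $c=(c_1,\ldots,c_l)$ of $\mu$,
and $[c_k]=c_1+\cdots+c_k$, with $[c_0]=0$.

The partition $\la$ has \emph{weight} $l$. Its cell $s=(i,j)$, in row $i$ and
column $j$, has content $\ka(s)=j-i$. We put
\[\Pi_\la(q,t)=\prod_{(i,j)\in\la}(q^{i-1}-tq^{j-1}).\]
We denote by $C_\mu(\la)$ the set of all fillings of $\la$ whose multiset of
entries is $\mu$. A filling $U$ of $\la$ by integers $\ge0$ is semistandard if
it increases weakly along rows and strictly down columns.

Standard tableaux will be numbered backwards. Thus an element $T$ of $\T_\la$ is
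a list $s_1,\ldots,s_l$ of the cells, with indices decreasing along rows and
down columns. We write $s_k=(i_k,j_k)$ and
\[\ka_k=j_k-i_k,\qquad D(T)=\{k<l: i_k>i_{k+1}\},\qquad
d_k=\mathrm{card}\{r\in D(T): r\ge k\}.\]

Let $\Gamma(\sigma)$ be the set of cycles of $\sigma\in S_l$. For a cycle or a
subset $\gamma$ we put $\mu_\gamma=\sum_{i\in\gamma}\mu_i$. A symmetric function
$f$, homogeneous of degree $l$, determines a class function $\chi$ by
\[f=\frac1{l!}\sum_{\sigma\in S_l}\chi(\sigma)
\prod_{\gamma\in\Gamma(\sigma)}p_{\mathrm{card}\,\gamma}.\]
We define
\begin{equation}\label{def}
m^f_\mu=\frac1{M_\mu}\sum_{\sigma\in S_l}\chi(\sigma)
\prod_{\gamma\in\Gamma(\sigma)}p_{\mu_\gamma}.
\end{equation}
For $f=s_\la$, that is $\chi=\chi^\la$, we write $m^\la_\mu$. Then
\[m^{(1^l)}_\mu=m_\mu,\qquad m^{(l)}_\mu=(-1)^{n-l}\,\omega(m_\mu),\qquad
m^\la_{(1^l)}=s_\la.\]
The first relation is classical (see \cite{La}, Section 7), the second follows
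from it, and the third is the Frobenius formula. For instance
$m^{(2,1)}_{(2,1,1)}=p_2p_1^2-p_4$.

\section{$\la$-rings}

\subsection{Differences of alphabets}

Here an alphabet is a sequence $A=(a_0,a_1,\ldots)$ in a commutative
$\mathbf{Q}$-algebra, with finitely many nonzero terms. All letters have rank 1:
the value $f[A-B]$ is defined by $p_r[A-B]=\sum_k(a_k^r-b_k^r)$. Likewise, for
indeterminates $a,b,q$,
\[p_r\left[\frac{a-b}{1-q}\right]=\frac{a^r-b^r}{1-q^r}.\]
Modulo $q^K$ this is the difference of the two alphabets $a_k=aq^k$ and
$b_k=bq^k$. Since $K$ is arbitrary, identities for alphabets may be applied to
these sequences, and give identities of formal series in $q$.

\subsection{Polarization}

Let $u_1,\ldots,u_n$ be indeterminates. We put $u_\mu=u_{\mu_1}\cdots u_{\mu_l}$
and $\phi(z)=\sum_{r=1}^n u_rz^r$.

\begin{prop}\label{pol}
Let $A,B$ be alphabets, $x_k=\phi(a_k)$ and $y_k=\phi(b_k)$. For $f$ homogeneous
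of degree $l$, the coefficient of $u_\mu$ in $f[X-Y]$ is $m^f_\mu[A-B]$.
\end{prop}
\begin{proof}
Expanding $\phi^r$ gives
$p_r[X-Y]=\sum u_{c_1}\cdots u_{c_r}\,p_{c_1+\cdots+c_r}[A-B]$. Hence the
coefficient is
\[\frac1{l!}\sum_{c\in C_\mu}\sum_{\sigma\in S_l}\chi(\sigma)
\prod_{\gamma\in\Gamma(\sigma)}p_{\sum_{i\in\gamma}c_i}[A-B].\]
As $\chi$ is a class function, the inner sum does not depend on $c$. The set
$C_\mu$ has $l!/M_\mu$ elements.
\end{proof}

\subsection{Formulary}

We need three known results. The first is the formula of Goulden and Greene
\cite{GG} and Macdonald \cite{Ma2}; see also the Appendix.

\begin{prop}\label{ggm}
For any alphabets $X,Y$,
\[s_\la[X-Y]=\sum_{U}\prod_{s\in\la}\bigl(x_{U(s)}-y_{U(s)+\ka(s)}\bigr),\]
summed over the semistandard fillings of $\la$.
\end{prop}

All indices are $\ge0$, because $U(i,j)\ge i-1$. The second result is
standardization (\cite{St}, Section 7.19): one lists the cells by decreasing
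entries, equal entries being read from right to left.

\begin{prop}\label{std}
The rule $U(s_k)=v_k$ is a bijection between semistandard fillings $U$ of $\la$
and pairs $(T,v)$, where $T\in\T_\la$ and $v_1\ge\cdots\ge v_l\ge0$ are integers
with $v_k>v_{k+1}$ for $k\in D(T)$.
\end{prop}

The choice $v_k=d_k$ is allowed, so that
\begin{equation}\label{dk}
d_k\ge i_k-1.
\end{equation}
For $D\subset\{1,\ldots,l-1\}$, let $F_D$ be the fundamental quasi-symmetric
function: the sum of the products of letters $w_1\le\cdots\le w_l$ with
$w_k<w_{k+1}$ for $k\in D$. Ordering the variables by decreasing index,
Proposition \ref{std} gives $s_\la=\sum_{T\in\T_\la}F_{D(T)}$.
The third result is superization (\cite{HHL}, Section 4).

\begin{prop}\label{sup}
Let $f=\sum_Df_DF_D$ be symmetric of degree $l$. Order the letters of $X$ and
$Y$ totally, in any way, and give them the weights $x_k$ and $-y_k$. Then
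$f[X-Y]=\sum_Df_D\tilde F_D$, where $\tilde F_D$ is the total weight of the words
$w_1\le\cdots\le w_l$ such that $w_k=w_{k+1}\in X$ implies $k\notin D$, and
$w_k=w_{k+1}\in Y$ implies $k\in D$.
\end{prop}

Lastly let $\eta_1,\ldots,\eta_l\in\{0,1\}$ and $v_{l+1}=0$. Since
$\sum c_kv_k=\sum[c_k](v_k-v_{k+1})$, we have
\begin{equation}\label{geo}
\sum_{v_k-v_{k+1}\ge\eta_k}q^{c_1v_1+\cdots+c_lv_l}
=\prod_{k=1}^l\frac{q^{\eta_k[c_k]}}{1-q^{[c_k]}}.
\end{equation}

\section{Our main result}

\begin{theo}\label{main}
For all partitions $\la,\mu$ with $|\la|=l(\mu)=l$ we have
\[m^\la_\mu\left[\frac{a-b}{1-q}\right]=\sum_{T\in\T_\la}\sum_{c\in C_\mu}
\prod_{k=1}^l\frac{a^{c_k}q^{d_kc_k}-b^{c_k}q^{(d_k+\ka_k)c_k}}{1-q^{[c_k]}}.\]
\end{theo}

The $k$-th numerator is divisible by $aq^{i_k-1}-bq^{j_k-1}$, by (\ref{dk}).
So every term contains the same factor $\prod_{(i,j)\in\la}(aq^{i-1}-bq^{j-1})$.

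If $\la=(1^l)$ there is one tableau, with $d_k=l-k=-\ka_k$, and we obtain
\[m_\mu\left[\frac{a-b}{1-q}\right]=\sum_{c\in C_\mu}\prod_{k=1}^l
\frac{a^{c_k}q^{(l-k)c_k}-b^{c_k}}{1-q^{[c_k]}}.\]
This is Theorem 3 of \cite{La}. If $\mu=(1^l)$ there is one rearrangement, and
\[s_\la\left[\frac{a-b}{1-q}\right]=\prod_{s\in\la}(a-bq^{\ka(s)})\;
\frac{\sum_Tq^{d_1+\cdots+d_l}}{(1-q)\cdots(1-q^l)}.\]
The last factor is $s_\la[1/(1-q)]$. Its evaluation by the $q$-hook length
formula (\cite{St}, Section 7.21) gives the hook-content formula.

For hook shapes the sum over tableaux can be performed for every $\mu$.

\begin{coro}
Let $\la$ be a hook. For $c\in C_\mu(\la)$ let $h_c(s)$ be the sum of the
entries of $c$ in the hook of $s$. Then
\[m^\la_\mu\left[\frac{a-b}{1-q}\right]=\sum_{c\in C_\mu(\la)}\
\prod_{s=(i,j)\in\la}
\frac{(aq^{i-1})^{c(s)}-(bq^{j-1})^{c(s)}}{1-q^{h_c(s)}}.\]
\end{coro}

\section{Proof}

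We first establish a statement in which the alphabets are arbitrary.

\begin{theo}\label{gen}
For any alphabets $A,B$ we have
\[m^\la_\mu[A-B]=\sum_{c\in C_\mu(\la)}\sum_U\prod_{s\in\la}
\Bigl(a_{U(s)}^{c(s)}-b_{U(s)+\ka(s)}^{c(s)}\Bigr),\]
where $U$ runs over the semistandard fillings of $\la$.
\end{theo}
\begin{proof}
Apply Proposition \ref{ggm} to $x_k=\phi(a_k)$ and $y_k=\phi(b_k)$. The factor
of the cell $s$ becomes
\[\sum_{r=1}^nu_r\bigl(a_{U(s)}^r-b_{U(s)+\ka(s)}^r\bigr).\]
Extracting the coefficient of $u_\mu$ amounts to choosing $r=c(s)$ in each cell,
with $c\in C_\mu(\la)$. By Proposition \ref{pol} the coefficient on the left is
$m^\la_\mu[A-B]$.
\end{proof}

For $B=0$ one recognizes the dotted tableaux of \cite{RS}, the $r$-th set of
variables being specialized to $(a_k^r)$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $a_k=aq^k$ and $b_k=bq^k$. The dependence on $a$ and $b$ then separates
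from $U$:
\begin{equation}\label{sep}
m^\la_\mu\left[\frac{a-b}{1-q}\right]=\sum_{c\in C_\mu(\la)}\
\prod_{s\in\la}\bigl(a^{c(s)}-b^{c(s)}q^{\ka(s)c(s)}\bigr)
\sum_Uq^{\sum_sc(s)U(s)}.
\end{equation}
Replace $U$ by the pair $(T,v)$ of Proposition \ref{std}. For fixed $T$, setting
$c_k=c(s_k)$ identifies $C_\mu(\la)$ with $C_\mu$. The sum over $v$ is
(\ref{geo}), with $\eta_k=1$ exactly when $k\in D(T)$. It remains to note that
$\sum_{k\in D(T)}[c_k]=\sum_kd_kc_k$.
\end{proof}

\begin{proof}[Proof of the corollary]
A semistandard filling of a hook can be written uniquely as
$U(i,j)=i-1+\sum g(s')$. Here the sum is over the cells $s'$ whose hook contains
$(i,j)$, and the integers $g(s')\ge0$ are arbitrary. So the last sum in
(\ref{sep}) equals $\prod_{s=(i,j)}q^{(i-1)c(s)}/(1-q^{h_c(s)})$.
\end{proof}

\section{Second formulation}

Lassalle's other expression extends to every $f$. For
$D\subset\{1,\ldots,l-1\}$ and $0\le k\le l$, put $\delta_k=1$ if $k\in D$, and
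$\delta'_k=1$ if $k\in\{1,\ldots,l-1\}\setminus D$. In all other cases these
numbers are $0$.

\begin{theo}\label{second}
Let $f=\sum_Df_DF_D$ be symmetric of degree $l$. Then
\[m^f_\mu\left[\frac{a-b}{1-q}\right]=\sum_Df_D\sum_{c\in C_\mu}\prod_{k=1}^l
\frac{a^{c_k}q^{\delta_{k-1}[c_{k-1}]}-b^{c_k}q^{\delta'_k[c_k]}}{1-q^{[c_k]}}.\]
For $m^\la_\mu$ the outer sum is over $T\in\T_\la$, with $D=D(T)$.
\end{theo}
\begin{proof}
Apply Proposition \ref{sup} to $x_k=\phi(aq^k)$ and $y_k=\phi(bq^k)$, with the
order
\[\cdots<x_1<y_1<x_0<y_0.\]
A word is given by the type, $x$ or $y$, of each letter and by the indices
$v_1\ge\cdots\ge v_l\ge0$. The equality $v_k=v_{k+1}$ is forbidden in exactly
two cases: $k\in D$ and $w_{k+1}$ is of type $x$; or $k\notin D$ and $w_k$ is of
type $y$. Put $\eta_k=1$ in these cases and $\eta_k=0$ otherwise, with
$\eta_l=0$.

Extract the coefficient of $u_\mu$ by Proposition \ref{pol}. For a given
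$c\in C_\mu$ the $k$-th letter contributes $a^{c_k}q^{c_kv_k}$ or
$-b^{c_k}q^{c_kv_k}$. Now sum over $v$ by (\ref{geo}), and assign each factor
$q^{\eta_k[c_k]}$ to the letter that causes it. The $k$-th letter then has
weight $a^{c_k}q^{\delta_{k-1}[c_{k-1}]}$ if its type is $x$, and
$-b^{c_k}q^{\delta'_k[c_k]}$ if its type is $y$. Summing over the types gives
the product.
\end{proof}

For $f=e_l$ the only set is $D=\{1,\ldots,l-1\}$, and we recover Theorem 1 of
\cite{La}. The case $\mu=(1^l)$ is a variant of the formulas of \cite{KLT,NT}.
If moreover $ab=0$ and $f$ is a Hall--Littlewood function, expanded as in
\cite{LSW}, we get the sums from which the tableau formulas of \cite{Bh} are
derived. Unlike those of Theorem \ref{main}, the individual terms here need not
contain the content factor.

\section{A remarkable identity}

Let $x_1,\ldots,x_l,y_1,\ldots,y_l$ be independent indeterminates. We put
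$x_\gamma=\prod_{i\in\gamma}x_i$, $y_\gamma=\prod_{i\in\gamma}y_i$ and
$X_k=x_1\cdots x_k$. An exponent $w\in S_l$ means that the $x_i$ and the $y_i$
are simultaneously permuted by $w$.

\begin{theo}\label{ident}
For every partition $\la$ of $l$,
\begin{align*}
\sum_{\sigma\in S_l}\chi^\la(\sigma)\prod_{\gamma\in\Gamma(\sigma)}
\frac{1-y_\gamma}{1-x_\gamma}
&=\sum_{T\in\T_\la}\sum_{w\in S_l}\left(\prod_{k=1}^l
\frac{x_k^{d_k}\,(1-y_kx_k^{\ka_k})}{1-X_k}\right)^{w}\\
&=\sum_{T\in\T_\la}\sum_{w\in S_l}\left(\prod_{k=1}^l
\frac{X_{k-1}^{\delta_{k-1}}-y_kX_k^{\delta'_k}}{1-X_k}\right)^{w},
\end{align*}
where $\delta,\delta'$ are attached to $D(T)$.
\end{theo}
\begin{proof}
For $x_i=q^{\mu_i}$ and $y_i=t^{\mu_i}$, all three members equal
$M_\mu\,m^\la_\mu[(1-t)/(1-q)]$, by (\ref{def}) and Theorems \ref{main} and
\ref{second}. After clearing denominators, the difference of two members is a
polynomial which vanishes under all these substitutions. Choose $\mu_i=K^{l-i}$,
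with $K$ larger than its degree in each variable. Distinct monomials then remain
distinct, so the polynomial is zero.
\end{proof}

Take $\la=(1^l)$, replace $y_i$ by $y_i/x_i$ and multiply by $(-1)^lX_l$.
The result is Theorems 6 and 7 of \cite{La}.

\section{Positive integer coefficients}

Let $\pi\in S_n$ have cycle type $\mu$. Write each cycle with its largest
element last, and arrange the cycles by increasing largest element. Let $c_k$ be
the length of the $k$-th cycle, and $\mathrm{inv}(\pi)$ the number of inversions
of the word obtained by concatenation.

A \emph{marked permutation} is such a $\pi$ with one marked letter in each
cycle. We denote by $\beta_k$ the number of letters that follow the mark in the
$k$-th cycle. There are $n!/M_\mu$ marked permutations of type $\mu$.

\begin{theo}\label{pos}
We have
\[m^\la_\mu\left[\frac{1-t}{1-q}\right]=
\frac{\Pi_\la(q,t)}{(1-q)^l\,(n)_q!}\;R^\la_\mu(q,t),\]
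where $R^\la_\mu$ is the polynomial with nonnegative integer coefficients
\[R^\la_\mu(q,t)=\sum_{T,\pi}
q^{\,\mathrm{inv}(\pi)+\sum_k(d_kc_k+\ka_k\beta_k-i_k+1)}\;t^{\,\sum_k\beta_k},\]
summed over $T\in\T_\la$ and the marked permutations $\pi$ of type $\mu$.
\end{theo}
\begin{proof}
For $a=1$ and $b=t$, the $k$-th numerator in Theorem \ref{main} is
\[(q^{i_k-1}-tq^{j_k-1})\sum_{\beta=0}^{c_k-1}
q^{d_kc_k+\ka_k\beta-i_k+1}\,t^\beta.\]
By (\ref{dk}) and $\ka_k\ge1-i_k$, the exponent of $q$ in the sum is at least
$(i_k-1)(c_k-1-\beta)\ge0$.

Next fix $c$. The words arising from permutations with successive cycle lengths
$c_1,\ldots,c_l$ are exactly those having a left-to-right maximum at each
position $[c_k]$. Encode a word by giving, for each position $r$, the number of
larger letters to its left. These numbers range independently over
$\{0,\ldots,r-1\}$, and the condition is that they vanish at the positions
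$[c_k]$. Hence the sum of $q^{\mathrm{inv}}$ over these words is
$(n)_q!/\prod_k([c_k])_q$. Substituting in Theorem \ref{main} gives the result.
\end{proof}

The partial sums $[c_k]$ are distinct elements of the set $\Sigma_\mu$ of
nonempty subsums of $\mu$. So positivity also holds with $(n)_q!$ replaced by
$\prod_{r\in\Sigma_\mu}(r)_q$. Lassalle's denominator $P_\mu(q)$ has one factor
for each of the $2^l-1$ nonempty sets of indices. His polynomial is
\[H_\mu(q,t)=\frac{P_\mu(q)}{(n)_q!}\sum_\pi
q^{\,\mathrm{inv}(\pi)+\sum_k(l-k)(c_k-1-\beta_k)}\;t^{\,\sum_k\beta_k}.\]
The case $\la=(l)$, $t=0$ of Theorem \ref{pos} is the positivity result of
\cite{GHQR} mentioned in the Introduction.

\emph{Example.} For $\la=(2,1)$ and $\mu=(2,1,1)$, the $24$ pairs $(T,\pi)$ give
$R^\la_\mu=2(1+t)(1+q)(1+q+q^2)$. Thus
\[(p_2p_1^2-p_4)\left[\frac{1-t}{1-q}\right]
=\frac{2(1+t)\,(1-t)(1-qt)(q-t)}{(1-q)^2(1-q^4)},\]
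as one checks directly.

\section{Denominators}

For $d\ge1$ let $\Phi_d$ be the cyclotomic polynomial. Let $\nu_d$ be the largest
number of pairwise disjoint nonempty sets $\gamma\subset\{1,\ldots,l\}$ such
that $d$ divides each $\mu_\gamma$.

\begin{theo}\label{den}
For every $\la$, the reduced denominator of $m^\la_\mu[(1-t)/(1-q)]$ divides
$\prod_{d\ge1}\Phi_d(q)^{\nu_d}$. For $\la=(1^l)$ and $\la=(l)$ it is equal to
this product.
\end{theo}
\begin{proof}
Let $\zeta$ be a primitive $d$-th root of unity, and put $\nu=\nu_d$. In
(\ref{def}), the order of the pole of the term $\sigma$ at $q=\zeta$ is the
number $z(\sigma)$ of its cycles with $d\mid\mu_\gamma$. Since $z(\sigma)\le\nu$,
the first assertion follows.

Now suppose $\chi^\la(\sigma)=\epsilon^{\,l-\mathrm{card}\,\Gamma(\sigma)}$ with
$\epsilon=\pm1$. Multiply by $M_\mu(1-q/\zeta)^\nu$ and let $q\to\zeta$. The
limit is
\[L(t)=\sum_{z(\sigma)=\nu}\chi^\la(\sigma)
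\prod_{d\mid\mu_\gamma}\frac{1-t^{\mu_\gamma}}{\mu_\gamma}
\prod_{d\nmid\mu_\gamma}\frac{1-t^{\mu_\gamma}}{1-\zeta^{\mu_\gamma}},\]
and we must show that $L\ne0$. The term $\sigma$ vanishes at $t=1$ to the order
$\mathrm{card}\,\Gamma(\sigma)$.

If $d\mid n$, a family of $\nu$ sets covers $\{1,\ldots,l\}$, for otherwise its
complement could be added. So the smallest order is $\nu$, and each term of that
order starts with $\epsilon^{l-\nu}(1-t)^\nu$.

If $d\nmid n$, each $\sigma$ in the sum has at least $\nu+1$ cycles. This number
is attained, by taking the complement of such a family as one extra cycle
$\gamma$. Whenever it is attained, $\mu_\gamma\equiv n \pmod d$, and the term
starts with $\epsilon^{l-\nu-1}\mu_\gamma(1-t)^{\nu+1}/(1-\zeta^n)$.

In neither case can the leading terms cancel.
\end{proof}

For other $\la$ the denominator can be smaller, as the example above shows. We
have not determined it in general. One might hope that positivity survives with
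the reduced denominator, but it does not.

\begin{prop}
For $\mu=(35,21,15)$, the reduced numerator of $m_\mu[(1-t)/(1-q)]$, divided by
$(1-t)(q-t)(q^2-t)$, has coefficients of both signs.
\end{prop}
\begin{proof}
Here $\Sigma_\mu=\{15,21,35,36,50,56,71\}$. The only integers $d\ge2$ dividing
more than one of these numbers are $2,3,4,5,7$, with $\nu_2=\nu_4=1$ and
$\nu_3=\nu_5=\nu_7=2$. Therefore
\[\Delta:=\prod_{d\ge2}\Phi_d^{\nu_d}
=\frac{\prod_{r\in\Sigma_\mu}(r)_q}{\Phi_2^2\Phi_3\Phi_4\Phi_5\Phi_7}
=1+(7-5)q+O(q^2).\]
The reduced denominator is $(1-q)^3\Delta$. By Theorem \ref{main}, the
coefficient of $t^{68}$ in the polynomial considered is
\[\Delta\sum_{c\in C_\mu}\prod_{k=1}^3\frac1{([c_k])_q}
=6(1+2q)(1-3q)+O(q^2)=6-6q+O(q^2).\qedhere\]
\end{proof}

\section{Matrix coefficients}

Let $\rho$ be a real orthogonal representation of $S_l$ with character
$\chi^\la$. The matrix
\[\Omega(q,t)=\sum_{\sigma\in S_l}\rho(\sigma)\prod_{\gamma\in\Gamma(\sigma)}
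\frac{1-t^{\mu_\gamma}}{1-q^{\mu_\gamma}}\]
is symmetric, and its trace is $M_\mu\,m^\la_\mu[(1-t)/(1-q)]$. It is not scalar
in general, because the coefficient of $\rho(\sigma)$ is not a class function.

\begin{theo}\label{mat}
The entries of $\Omega/\Pi_\la$ are polynomials in $t$. For $0<q<1$ and $t>0$,
the matrix $\Omega/\Pi_\la$ is positive definite.
\end{theo}

We use the Jucys--Murphy elements $J_k=\sum_{j<k}(j\,k)$; see \cite{Ju,OV}.
The matrices $\rho(J_k)$ have a common orthonormal eigenbasis, indexed by the
standard tableaux of shape $\la$. With the usual increasing numbering, the
eigenvalue of $J_k$ is the content $\ka^{(k)}$ of the cell containing $k$.
Moreover, for scalars $\theta_k$,
\begin{equation}\label{jucys}
\prod_{k=1}^l(\theta_k+J_k)=\sum_{\sigma\in S_l}\sigma
\prod_{\gamma\in\Gamma(\sigma)}\theta_{\min\gamma}.
\end{equation}
Indeed, a permutation of $\{1,\ldots,k\}$ arises from a unique permutation of
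$\{1,\ldots,k-1\}$, either by adding the fixed point $k$, or by multiplying by
some $(j\,k)$. The latter inserts $k$ in a cycle without changing its minimum.

Fix $0<q<1$ and write $t=q^N$, with $N$ real and not an integer. For real $v$
put
\[\theta(v)=\mathrm{card}\{k\in\mathbf{Z}_{\ge0}:k\le v\}
-\mathrm{card}\{k\in\mathbf{Z}_{\ge0}:k+N\le v\}.\]
For $v\ge\max(0,N)$ this is $\lfloor v\rfloor-\lfloor v-N\rfloor$. In that range
$\theta$ has period $1$ and mean value $N$, and $|\theta-N|<1$.

\begin{prop}\label{sign}
For every standard tableau and all $v_1<\cdots<v_l$,
\[\prod_{k=1}^l\frac{\theta(v_k)+\ka^{(k)}}{N+\ka^{(k)}}\ge0.\]
\end{prop}
\begin{proof}
We may assume that none of the integers $e_k=\theta(v_k)+\ka^{(k)}$ is zero.
If $v_k\ge\max(0,N)$, then $N+\ka^{(k)}$ is at distance less than $1$ from
$e_k$, so it has the same sign. The remaining indices $k$ form an initial
segment.

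Suppose $N>0$. On $(-\infty,N)$ the function $\theta$ is nondecreasing and
$0\le\theta<N+1$. We claim that $e_k\ge1$ on the initial segment. For $k=1$ this
holds because $e_1=\theta(v_1)\ge0$ and $e_1\neq0$. Any later cell has a
neighbour, on its left or above it, with a smaller number $k'$. Then
$e_k\ge e_{k'}-1\ge0$ by induction, so $e_k\ge1$. Consequently
$N+\ka^{(k)}>e_k-1\ge0$, and the factor is positive.

Suppose $N<0$. On $(-\infty,0)$ the function $\theta$ is nonincreasing and
$N-1<\theta\le0$. The same induction, with $e_k\le e_{k'}+1$, gives $e_k\le-1$.
Hence $N+\ka^{(k)}<e_k+1\le0$, and the factor is again positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mat}]
Let $\omega_r$ be the measure $r\,|\log q|\,q^{rv}dv$ on the real line, so that
$[v,\infty)$ has mass $q^{rv}$. Then
\[\int\theta\,d\omega_r=\sum_{k\ge0}(q^{rk}-q^{r(k+N)})=\frac{1-t^r}{1-q^r}.\]
The image of $\prod_{i\in\gamma}\omega_{\mu_i}$ under
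$(v_i)\mapsto\min_{i\in\gamma}v_i$ is $\omega_{\mu_\gamma}$. Therefore
\[\Omega=\int_{\mathbf{R}^l}\sum_{\sigma\in S_l}\rho(\sigma)
\prod_{\gamma\in\Gamma(\sigma)}\theta\bigl(\min_{i\in\gamma}v_i\bigr)\;
d\omega_{\mu_1}(v_1)\cdots d\omega_{\mu_l}(v_l).\]
The integral converges absolutely, since $\theta$ is bounded and vanishes below
$\min(0,N)$. By (\ref{jucys}), on the chamber $v_{w(1)}<\cdots<v_{w(l)}$ the
integrand equals
\[\rho(w)\,\prod_{k=1}^l\bigl(\theta(v_{w(k)})+\rho(J_k)\bigr)\,\rho(w)^{-1}.\]
Put $Q=\prod_{s\in\la}(N+\ka(s))$. By Proposition \ref{sign}, the integrand
divided by $Q$ is positive semidefinite almost everywhere.

Suppose $|N|\le K$, and keep only the box $K+k<v_k<K+k+1$, $1\le k\le l$.
On this box $w=1$, and the density of the measure is at least a constant $C_K>0$
independent of $N$. Since $\theta$ has mean value $N$, each eigenvalue of the
integrand has Lebesgue integral $Q$ over the box. The eigenvectors do not depend
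on $v$, so $\Omega/Q\ge C_K\,\mathrm{Id}$.

Now $q^{i-1}-tq^{j-1}=q^{i-1}(1-q^{N+j-i})$. Thus $\Pi_\la/Q$ extends to a
continuous positive function of the real variable $N$. It follows that
$\Omega/\Pi_\la\ge C'_K\,\mathrm{Id}$ for all non-integers $|N|\le K$, with
$C'_K>0$.

The entries of a positive semidefinite matrix are bounded in absolute value by
its trace, and the trace of $\Omega/\Pi_\la$ is a polynomial in $t$ by Theorem
\ref{pos}. So the entries have no pole at the zeros $t=q^{-\ka(s)}$ of
$\Pi_\la$, and they are polynomials in $t$. As this holds for all $0<q<1$, it
holds over $\mathbf{R}(q)$. By continuity the lower bound extends to integer $N$.
\end{proof}

We do not know whether the coefficient of each power of $t$ in $\Omega/\Pi_\la$
is positive semidefinite. Theorem \ref{pos} shows that its trace is nonnegative.

\section{Appendix}

For completeness we prove Proposition \ref{ggm} by the usual lattice path
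argument. Put $y_k=0$ for $k<0$. For $k\ge0$ and $\ka\in\mathbf{Z}$ set
\[G_{k,\ka}(z)=\prod_{j\ge k+\ka}(1-zy_j)\Big/\prod_{j\ge k}(1-zx_j).\]
We have $G_{k,\ka}=(1-zy_{k+\ka})G_{k,\ka+1}$ and
$G_{k+1,\ka}=(1-zx_k)G_{k,\ka+1}$. Hence
\[G_{k,\ka}=G_{k+1,\ka}+z\,(x_k-y_{k+\ka})\,G_{k,\ka+1}.\]
Choose $K$ so large that $x_k=y_{k+\ka}=0$ for all $k\ge K$ and $\ka>-l$. Then
$G_{K,\ka}=1$ for $\ka>-l$.

Consider lattice paths with north steps of weight $1$ and east steps, the east
step leaving $(\ka,k)$ having weight $x_k-y_{k+\ka}$. By the recurrence, the
total weight of the paths from $(\ka,0)$ to $(\ka+r,K)$ is the coefficient of
$z^r$ in $G_{0,\ka}$. For $-l<\ka\le0$ this coefficient is $h_r[X-Y]$.

Take the starting points $(1-i,0)$ and the end points $(\la_j-j+1,K)$, for
$1\le i,j\le l(\la)$. The determinant of the path weights is
$\det(h_{\la_j-j+i}[X-Y])=s_\la[X-Y]$. By the Lindstr\"om--Gessel--Viennot lemma
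(\cite{St}, Section 7.16), it is the total weight of the nonintersecting
families. These correspond to the semistandard fillings $U$ with entries at most
$K$: the $j$-th east step of the $i$-th path leaves the point $(j-i,U(i,j))$.
Fillings with a larger entry have weight zero, and the formula follows.

\end{document}
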